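\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Stability of the Grand Coalition\\ in the Transmitter Cooperation Jamming Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transmitter cooperation jamming game of Mathur, Sankar, and Mandayam is known to be cohesive: no partition of the users achieves a larger sum-rate than the \textit{grand coalition} (GC). Here the stronger property of stability, i.e., a non-empty core, is studied for arbitrary channel gains and powers. The core is shown to be non-empty whenever there are at most nine users, which corrects a published three-user example, and it can be empty with eleven users. For any number of users, the core is non-empty if no stream of the GC has an SNR above $\gamma_0\approx3.35$~dB, and this threshold is the best possible. At every SNR, one explicit allocation limits the gain of a defecting coalition to $2\%$, and also to about $0.032$ bits for each user it leaves behind. The latter constant is optimal. Finally, the conjecture that comparable gains and powers make the GC stable is disproved.
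\end{abstract}

\begin{IEEEkeywords}
Coalitional games, core, jamming, per-antenna power constraints, transmitter cooperation.
\end{IEEEkeywords}

\section{Introduction}

Transmitters that share their messages form a distributed antenna array and achieve their largest sum-rate by signaling together. Self-interested users will stay in such an arrangement only if the sum-rate can be divided so that no subset does better by leaving. The divisions with this property form the \textit{core} of a coalitional game, and the \textit{grand coalition} (GC) of all users is stable when the core is non-empty.

La and Anantharam \cite{LA} valued a coalition by the rate it can guarantee while the other users jam it. They found a non-empty core for a scalar multiaccess channel whose users do not share messages. Madiman \cite{Madiman} relates their result to information inequalities for fractional partitions, and Chou and Yener \cite{CY} extend it to wiretap channels. Mathur, Sankar, and Mandayam \cite{MSM} introduced the jamming game in which the members of a coalition do share messages and signal coherently to jointly decoding receivers. They proved that this game is cohesive \cite[Theorem 19]{MSM}, a necessary condition for stability. They also reported a three-user channel with an empty core and conjectured that the core is non-empty when the gains and the powers are comparable \cite[Example 20]{MSM}; see also the survey \cite{Saad}.

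Later work has mostly considered other games. Yerramalli, Jain, and Mitra \cite{YJM} let the outside users send their own data and obtain stability results at low and high signal-to-noise ratio (SNR). Their low-SNR results require a sum-power constraint. Mochaourab and Jorswieck \cite{MJ} study approximate cores of interference channel games. We know of no earlier general stability condition for the game of \cite{MSM}, beyond the linear program that defines its core.

In this paper, we strengthen cohesiveness to stability under two separate conditions. The first bounds the SNR and allows any number of users; we find the exact threshold. The second allows any channel with at most nine users. It shows that the three-user example of \cite{MSM} is in error. We give an unstable channel with eleven users, so only the case of ten users remains undecided. We also determine the largest gain, per user left behind, that can be forced by a defecting coalition. Finally, we show that sixteen identical users can have an empty core, which disproves the conjecture.

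Section \ref{sec:games} recalls the game-theoretic notions, and Section \ref{sec:model} presents the model and a normal form for it. Section \ref{sec:any} treats an arbitrary number of users and Section \ref{sec:nine} treats at most nine. Section \ref{sec:end} lists what remains open.

\section{Coalitional Games}\label{sec:games}

A game with transferable utility on $\cK=\{1,\ldots,K\}$ assigns a value $v(S)$ to each $S\subseteq\cK$, with $v(\emptyset)=0$. For a payoff vector $x$ we write $x(S)=\sum_{k\in S}x_k$.

\begin{definition}
The \textit{core} is the set of $x$ with $x(\cK)=v(\cK)$ and $x(S)\geq v(S)$ for all $S$. A \textit{fractional partition} is a family of weights $\lambda_S\geq0$ with $\sum_{S\ni k}\lambda_S=1$ for all $k$. The game is \textit{cohesive} if
\begin{equation}\label{eq:bal}
\sum\nolimits_S\lambda_Sv(S)\leq v(\cK)
\end{equation}
for all fractional partitions with weights in $\{0,1\}$.
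\end{definition}

By the Bondareva--Shapley theorem \cite[Chap.~13]{OR}, the core is non-empty if and only if (\ref{eq:bal}) holds for all fractional partitions. A core vector has $x_k\leq v(\cK)-v(\cK\setminus k)$, so the core is empty whenever
\begin{equation}\label{eq:empty}
\sum\nolimits_k\big[v(\cK)-v(\cK\setminus k)\big]<v(\cK).
\end{equation}

\section{Channel and Cooperation Models}\label{sec:model}

\subsection{The Jamming Game}

The receivers jointly observe $Y=HX+Z$, where $Z\sim\mathcal{CN}(0,I)$ and user $k$ controls $X_k$ subject to $E|X_k|^2\leq P_k$. We allow any complex matrix $H$ with $K$ columns. Throughout, $T=\cK\setminus S$. As in \cite{MSM},
\begin{equation}\label{eq:v}
v(S)=\min_{J}\max_{Q'}\ \log\frac{\big|I+H_SQ'H_S^\dag+H_TJH_T^\dag\big|}{\big|I+H_TJH_T^\dag\big|},
\end{equation}
where $H_S$ consists of the columns in $S$, and the covariance matrices $Q'$ of $S$ and $J$ of $T$ obey the power constraints. Logarithms are natural. For a $K\times K$ matrix $M$, $M_S$ denotes the principal submatrix indexed by $S$. A user with zero power or a zero column affects no value; we give such users zero payoff and discard them.

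Let $Q$ be an optimal covariance matrix of the GC. The nonzero eigenvalues $\gamma_1,\ldots,\gamma_\rho$ of $HQH^\dag$ are the SNRs of its $\rho$ \textit{streams}. We write $L(\beta)=-\log(1-\beta)$.

\subsection{A Normal Form}

The optimum under per-antenna constraints is a water-filling solution after a diagonal scaling by the Lagrange multipliers (see, e.g., \cite{Vu}). We use this fact in the following form.

\begin{lemma}\label{lem:normal}
The inputs can be rescaled, without changing the game, so that $Q_{kk}=P_k$ for all $k$, $N:=I-Q\succ0$, and $H^\dag H\preceq N^{-1}$. The nonzero eigenvalues of $Q$ are then $\beta_j=\gamma_j/(1+\gamma_j)$, and $v(\cK)=-\log|N|$.
\end{lemma}

\begin{IEEEproof}
Let $M=H^\dag(I+HQH^\dag)^{-1}H$. The KKT conditions give a diagonal matrix $\Xi\succeq M$ with $(\Xi-M)Q=0$ and $\Xi_{kk}(P_k-Q_{kk})=0$. Since $\Xi_{kk}\geq M_{kk}>0$, all constraints are active, and we may replace $X$ by $\Xi^{1/2}X$ and $H$ by $H\Xi^{-1/2}$. Now $M\preceq I$ and $MQ=Q$, so the identity $M(I+QH^\dag H)=H^\dag H$ becomes $(I-Q)H^\dag H=M$. An eigenvector of $Q$ with eigenvalue $\beta>0$ is fixed by $M$. Hence $\beta<1$, and it is an eigenvector of $H^\dag H$ with eigenvalue $1/(1-\beta)$. On the kernel of $Q$ we have $H^\dag H=M\preceq I$. The claims follow.
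\end{IEEEproof}

We assume this scaling from now on. Let $D$ be the diagonal part of $Q$. For a coalition $S\neq\emptyset,\cK$, let $A=Q_T$, and let $B$ be the block of $Q$ with rows in $T$ and columns in $S$. For a feasible jamming covariance $J$, put
\[
\Sigma=N_T+J,\qquad C=B^\dag\Sigma^{-1}B,\qquad N'=N_S-C\succ0 .
\]

\begin{lemma}\label{lem:jam}
For every feasible $J$,
\begin{equation}\label{eq:jam}
v(S)\leq\max_{Q'}\log\frac{|N'+Q'|}{|N'|}\leq-\log|N'|-\tr C .
\end{equation}
For $J=A$ we have $\Sigma=I$ and $|N'|=|N|\,|I+A(N^{-1})_T|$.
\end{lemma}

\begin{IEEEproof}
Since $HNH^\dag\preceq I$, the output $Y$ is a degraded version of $X+Z'$ with $Z'\sim\mathcal{CN}(0,N)$. In the latter channel the noise and the jamming have total covariance $N+(J\oplus0)$, whose Schur complement on $S$ is $N'$. This gives the first inequality. The second follows from $\log|N'+Q'|\leq\tr(N'+Q'-I)\leq-\tr C$. Finally, $|\Sigma||N'|=|N+(J\oplus0)|=|N||I+J(N^{-1})_T|$.
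\end{IEEEproof}

Conversely, any $0\preceq Q\prec I$ with positive diagonal defines a \textit{canonical channel}, with $H=(I-Q)^{-1/2}$ and $P_k=Q_{kk}$. For this channel $Q$ is optimal, because $\log|N+Q'|\leq\tr(N+Q'-I)\leq0$ for every feasible $Q'$. A single jammer does best at full power. Hence, for a canonical channel with $T=\{k\}$ and $J=Q_{kk}$, the first inequality in (\ref{eq:jam}) is an equality.

\section{Transmitter Cooperation: Any Number of Users}\label{sec:any}

\subsection{A Spectral Allocation}

Consider the payoff vector
\begin{equation}\label{eq:x}
x_k=[-\log(I-Q)]_{kk},
\end{equation}
where the logarithm is the matrix logarithm. Clearly $x(\cK)=v(\cK)$. We compare $x(S)$ with $v(S)$ through the function
\begin{equation}\label{eq:F}
F(m,\beta)=\log\Big(1+m+\frac{m^2}{1-\beta}\Big)+m(\beta-m)-\frac{m}{\beta}L(\beta),\qquad 0<m,\beta<1 .
\end{equation}

\begin{lemma}\label{lem:spec}
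Let $m_i$ be the nonzero eigenvalues of $A$. There are weights $p_{ij}\geq0$, $1\leq j\leq\rho$, with
\begin{equation}\label{eq:p}
\sum\nolimits_jp_{ij}=1,\qquad\sum\nolimits_ip_{ij}\leq1,\qquad\sum\nolimits_jp_{ij}\big(1-m_i/\beta_j\big)\geq0,
\end{equation}
such that $x(T)=\sum_{i,j}p_{ij}m_iL(\beta_j)/\beta_j$ and
\begin{equation}\label{eq:master}
x(S)-v(S)\geq\sum\nolimits_{i,j}p_{ij}F(m_i,\beta_j).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $u_i$ and $e_j$ be orthonormal eigenvectors of $A$ and $Q$ for the eigenvalues $m_i$ and $\beta_j$, with $u_i$ padded by zeros. The vectors $\phi_i=m_i^{-1/2}Q^{1/2}u_i$ are orthonormal and lie in the range of $Q$. Put $p_{ij}=|e_j^\dag\phi_i|^2$. Then $p_{ij}m_i/\beta_j=|e_j^\dag u_i|^2$, and (\ref{eq:p}) follows. Vectors in the kernel of $A$ are annihilated by $Q$. Thus $\tr f(Q)_T=\sum p_{ij}m_if(\beta_j)/\beta_j$ whenever $f(0)=0$. This gives the formula for $x(T)$, and also
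\[
\tr B^\dag B=\tr(Q^2)_T-\tr A^2=\sum\nolimits_{i,j}p_{ij}m_i(\beta_j-m_i).
\]
Let $G=N^{-1}$. Lemma \ref{lem:jam} with $J=A$ gives
\[
x(S)-v(S)\geq\log|I+AG_T|+\tr B^\dag B-x(T).
\]
It remains to bound the determinant. Let $V$ have columns $\phi_i$, and put $U=V^\dag GV$ and $\Theta=\operatorname{diag}(\theta_i)$ with $\theta_i=(1+m_i)/m_i^2$. Since $G=I+Q^{1/2}GQ^{1/2}$, we have $|I+AG_T|=|\Theta+U|\prod_im_i^2$.

We now combine $\log y=\int_0^\infty(e^{-t}-e^{-ty})\,dt/t$ with the Golden--Thompson inequality $\tr e^{-t(\Theta+U)}\leq\tr e^{-t\Theta}e^{-tU}$. We then use the operator Jensen inequality $\log V^\dag MV\succeq V^\dag(\log M)V$ for $M\succ0$ and $V^\dag V=I$ (see \cite{Bhatia} for both). The result is
\[
\log|\Theta+U|\geq\sum\nolimits_i[\log(\theta_iI+U)]_{ii}\geq\sum\nolimits_{i,j}p_{ij}\log\Big(\theta_i+\frac1{1-\beta_j}\Big).
\]
Adding $\sum_i\log m_i^2$ yields the first term of (\ref{eq:F}).
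\end{IEEEproof}

The ratio $(L(\beta)-\beta)/\beta^2$ increases from $1/2$ to $\infty$ on $(0,1)$. Hence there is a unique $\beta_0=0.6838\ldots$ such that $L(\beta)\leq\beta+\beta^2$ exactly when $\beta\leq\beta_0$. Define
\begin{equation}\label{eq:const}
\gamma_0=\frac{\beta_0}{1-\beta_0}=2.162\ldots,\qquad\eps^*=\sup_{0<m\leq\beta<1}\big(-F(m,\beta)\big).
\end{equation}
Evaluating $F$ at $(0.027,0.972)$ shows that $\eps^*>0.022$.

Next put $n=1-\beta$, $d=\beta-m$, and $r=d/n$, so that $\log(1+r)=L(\beta)-L(m)$. Since $(1-m)(1+m+m^2/n)=1+m^2r$, we can write
\begin{equation}\label{eq:split}
F=\big(L(m)-m\big)\Big(1-\frac m\beta\Big)+\frac m\beta\,\Phi,\qquad
\Phi=\frac\beta m\log(1+m^2r)+(1+\beta)d-\log(1+r).
\end{equation}

\begin{lemma}\label{lem:scalar}
We have $\Phi\geq0$ if $\beta\leq m$, if $m\geq1/7$, or if $\beta\leq\beta_0$. In all cases, $m\Phi+0.02\,d\log(1+r)\geq0$.
\end{lemma}

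\begin{IEEEproof}
Let $E=(1+m)n+m^2$ and $z=m^2r$, so that $1+z=(1-m)E/n$. We have $\Phi=0$ at $\beta=m$, and differentiation gives
\[
nE\,\partial_\beta\Phi=\frac{nE}{m}\log(1+z)+d\big[m-(1+2m-m^2)n+2(1+m)n^2\big].
\]
If $\beta<m$, then $\log(1+z)\leq z$ bounds the right side above by
\[
d\big[m+m^3-(1-m)(1+2m)n+2(1+m)n^2\big].
\]
This is negative because $d<0$ and $n>1-m$. Thus $\Phi\geq0$ for $\beta\leq m$.

If $\beta>m$, then $\log(1+z)\geq z/(1+z)$ shows that the first term is at least $mnd$. Hence
\begin{equation}\label{eq:der}
nE\,\partial_\beta\Phi\geq d\big[m-(1+m)n(1-2n)\big].
\end{equation}
Since $n(1-2n)\leq1/8$, this is nonnegative for $m\geq1/7$.

Now let $m<\beta\leq\beta_0$ and $\gamma=\beta/n=r+m/n$. Put
\[
\kappa(r)=\frac{r-\log(1+r)}{r^2}=\int_0^1\frac{t\,dt}{1+rt},\qquad\text{so that}\qquad
\frac{\Phi}{r^2}=\kappa(r)-\beta n-\beta m^3\kappa(m^2r).
\]
The condition $\beta\leq\beta_0$ is equivalent to $\kappa(\gamma)\geq\beta n$. Chebyshev's integral inequality for the increasing functions $t/(1+rt)$ and $t/(1+\gamma t)$ gives
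\[
\kappa(r)-\kappa(\gamma)\geq\frac mn\kappa(r)\kappa(\gamma)\geq\beta m\,\kappa(r)\geq\beta m^3\kappa(m^2r).
\]
Therefore $\Phi\geq0$.

Since $d\log(1+r)\geq0$, the last claim needs proof only for $m<1/7$ and $\beta>m$. There $\partial_\beta[d\log(1+r)]\geq d(1+n)/n$ and $E\geq(1+m)n$. By (\ref{eq:der}), the derivative of $m\Phi+0.02\,d\log(1+r)$ is at least $d(1+m)/(nE)$ times
\[
\tfrac78m^2-mn(1-2n)+0.02\,n(1+n).
\]
This is clearly nonnegative for $n\geq1/2$. For $n<1/2$, minimizing over $m$ reduces its nonnegativity to $n(1-2n)^2\leq0.07(1+n)$. That holds because the left side is at most $\min(n,2/27)$.
\end{IEEEproof}

\begin{theorem}\label{thm:any}
For every channel, the payoff vector (\ref{eq:x}) has the following properties.
\begin{enumerate}
\item[(a)] If $\gamma_j\leq\gamma_0$ for all $j$, then $x$ lies in the core.
\item[(b)] For all $S$, $v(S)\leq x(S)+\eps^*\min(K-|S|,\rho)$.
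\item[(c)] For all $S$, $v(S)\leq1.02\,x(S)$. Hence $\sum_S\lambda_Sv(S)\leq1.02\,v(\cK)$ for every fractional partition.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
By (\ref{eq:p}), the first term of $F$ in (\ref{eq:split}) makes a nonnegative contribution to (\ref{eq:master}) for each $i$. Part (a) therefore follows from Lemma \ref{lem:scalar}.

For the same reason, an index $i$ with $m_i\geq1/7$ contributes a nonnegative amount to (\ref{eq:master}). For $m<1/7$ we have $F\geq-\eps^*$. This holds by definition if $\beta\geq m$. If $\beta<m$, then $L(\beta)\leq\beta+\beta^2$, and so
\[
F\geq\log(1+m+m^2)-m-m^2\geq-\tfrac12(8/49)^2>-\eps^*.
\]
There are at most $\min(|T|,\rho)$ indices $i$, which proves (b).

For (c), Lemma \ref{lem:spec} gives $x(S)=\sum_jL(\beta_j)-x(T)\geq\sum p_{ij}L(\beta_j)(1-m_i/\beta_j)$. By (\ref{eq:split}) and Lemma \ref{lem:scalar},
\begin{equation}\label{eq:mult}
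F(m,\beta)+0.02\,L(\beta)(1-m/\beta)\geq\big(1.02\,L(m)-m\big)(1-m/\beta).
\end{equation}
Summing with the weights $p_{ij}$ and using (\ref{eq:p}) and (\ref{eq:master}) gives $1.02\,x(S)-v(S)\geq0$.
\end{IEEEproof}

\begin{remark}
Numerically, $\eps^*\approx0.0221$ nats, or $0.032$ bits. The bound $\eps^*<0.05$ is easily proved. Only $m<1/7$ matters. For $\beta\leq0.9$, (\ref{eq:mult}) gives $-F\leq0.02\log10$. For $\beta>0.9$, concavity gives $\log(1+m+m^2/n)\geq2m(1-m)+m\log(m/n)$. Hence $-F\leq m[\log(1/m)+n+nL(\beta)/\beta-3+3m]\leq m[\log(1/m)-2.2]\leq e^{-3.2}$.
\end{remark}

\subsection{Sharpness and Empty Cores}

\begin{proposition}\label{prop:sharp}
For every $\gamma>\gamma_0$ there is a channel with one stream, of SNR $\gamma$, whose core is empty. For every $\eps<\eps^*$ there is a channel in which each $x$ with $x(\cK)=v(\cK)$ satisfies $v(\cK\setminus k)>x(\cK\setminus k)+\eps$ for some $k$.
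\end{proposition}

\begin{IEEEproof}
We use canonical channels with $Q=\beta\Pi$, where $\Pi$ is an orthogonal projection with constant diagonal $\sigma$. Let $\delta=\beta\sigma$, $T=\{k\}$, and $g=B^\dag$. Then $\|g\|^2=\delta(\beta-\delta)$ and $N'=I-Q_S-gg^\dag$. The equality case of Lemma \ref{lem:jam} shows that, for every feasible $Q'$,
\begin{equation}\label{eq:low}
v(\cK)-v(\cK\setminus k)\leq\log\Big(1+\delta+\frac{\delta^2}{1-\beta}\Big)-\log|N'+Q'| .
\end{equation}

First let all entries of $\Pi$ equal $\sigma=1/K$, and let $\beta=\gamma/(1+\gamma)$. With $Q'=Q_S$, the right side of (\ref{eq:low}) is
\begin{equation}\label{eq:omega}
\omega(\sigma)=\log(1+\beta\sigma+\beta\gamma\sigma^2)-\log\big(1-\beta^2\sigma(1-\sigma)\big).
\end{equation}
As $K\to\infty$, $K\omega(1/K)\to\beta+\beta^2$. For $\gamma>\gamma_0$ this limit is below $L(\beta)=v(\cK)$, so (\ref{eq:empty}) holds for large $K$.

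Next choose $m<\beta$ with $-F(m,\beta)>\eps$. Let $\Pi$ project onto a random set of the $K$ discrete Fourier vectors, each included independently with probability $m/\beta$. By Hoeffding's inequality, there are realizations with $\delta\to m$ and $\max_{j\neq k}|\Pi_{jk}|\to0$ as $K\to\infty$.

Put $M=Q_S+gg^\dag\preceq I$ and $Q'=\Delta M\Delta$, where $\Delta$ is diagonal with $\Delta_{jj}^2=\delta/(\delta+|g_j|^2)$. Then $Q'$ is feasible and $N'+Q'=I-(M-Q')$. Moreover, $\tr(M-Q')=\|g\|^2$ and
\[
\|M-Q'\|_F^2\leq4\|I-\Delta\|_F^2\leq4\delta^{-2}\sum\nolimits_j|g_j|^4\to0 .
\]
Hence $-\log|N'+Q'|=\delta(\beta-\delta)+o(1)$. Some user has $x_k\geq v(\cK)/K=\delta L(\beta)/\beta$. For this user, (\ref{eq:low}) gives $v(\cK\setminus k)-x(\cK\setminus k)\geq-F(m,\beta)-o(1)$.
\end{IEEEproof}

\begin{example}\label{ex:eleven}
Take $K=11$ and $\gamma=7$ in the first construction. Thus $H=I+\frac{\sqrt8-1}{11}\mathbf{1}\mathbf{1}^{\mathsf T}$ and $P_k=7/88$. Then
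\[
\omega(1/11)=\log\tfrac{1094}{968}+\log\tfrac{7744}{7254}<0.1878<0.1890<\tfrac1{11}\log8,
\]
so the core is empty. Adding users with zero gain gives an empty core for every $K\geq11$. For $K=28$ and $\gamma=19$ we have $\omega(1/28)<0.08697$. Weights $1/27$ on the sets $\cK\setminus k$ then give $\sum\lambda_Sv(S)>1.0069\,v(\cK)$. So the factor $1.02$ in Theorem \ref{thm:any} cannot be replaced by $1.0069$.
\end{example}

\begin{example}\label{ex:equal}
Let all entries of a $K\times K$ matrix $H$ equal $h$, and let all powers equal $P$, with $K^3h^2P=14$. The channel reduces to a scalar one in which coherent signaling is optimal. With $\sigma=1/K$,
\[
v(\cK)=\log15,\qquad v(\cK\setminus k)=\log\Big(1+\frac{14(1-\sigma)^2}{1+14\sigma^2}\Big).
\]
The difference is $\tilde\omega(\sigma)=\log(1+14\sigma^2)-\log(1-\frac{28}{15}\sigma(1-\sigma))$, and
\[
\tilde\omega(1/16)=\log\tfrac{45}{38}<0.1691<0.1692<\tfrac1{16}\log15 .
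\]
On $[0,1/16]$ the two terms of $\tilde\omega$ have second derivatives above $23$ and $-5$, so $\tilde\omega$ is convex there. As $\tilde\omega(0)=0$, (\ref{eq:empty}) holds for every $K\geq16$. By continuity it also holds for all nearby gains and powers. This disproves the conjecture in \cite[Example 20]{MSM}.
\end{example}

\section{Transmitter Cooperation: At Most Nine Users}\label{sec:nine}

At high SNR, (\ref{eq:x}) can pay a weak user more than its marginal contribution. We therefore change the allocation. Let $\Lambda=D^{1/2}$ and
\begin{equation}\label{eq:y}
\tilde x_k=\int_0^\infty\Lambda_{kk}\Big([(N+z\Lambda)^{-1}]_{kk}-\frac1{1+z\Lambda_{kk}}\Big)dz .
\end{equation}
This divides $-\log|N|$ along the path $N+z\Lambda$, in the manner of Aumann and Shapley \cite{AS}. Summing over $k$ gives $\tilde x(\cK)=-\log|N|=v(\cK)$.

\subsection{A Bound for Each Coalition}

Let $\mu$ be the probability measure $dz/(1+z)^2$ on $(0,\infty)$, and let
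\[
q(y)=\int\frac{d\mu(z)}{1+yz}=\frac{1-y+y\log y}{(1-y)^2}.
\]
Call a pair $(a,b)$ of positive numbers \textit{admissible} if $1/q(y)\leq a+by$ for all $y>0$. By the Cauchy--Schwarz inequality,
\[
\frac1{q(y)}=\min_\varphi\frac{\int\varphi^2(1+yz)\,d\mu}{(\int\varphi\,d\mu)^2}.
\]
Hence $1/q$ is concave, and each of its tangents gives an admissible pair:
\begin{equation}\label{eq:tangent}
b=-\frac{(1+y)\log y+2(1-y)}{(1-y)^3q(y)^2},\qquad a=\frac1{q(y)}-by .
\end{equation}
At $y=1$ the pair is $(4/3,2/3)$. Taking $\varphi$ to be the indicator of $[0,1/t-1]$ gives the further admissible pairs
\begin{equation}\label{eq:tail}
a=\frac1{1-t},\qquad b=\frac{\log(1/t)-1+t}{(1-t)^2},\qquad0<t<1 .
\end{equation}
Increasing $a$ or $b$ preserves admissibility.

In the rest of this section, $\beta_j$ denotes the generalized eigenvalues defined in the next lemma, and $n_j=1-\beta_j$.

\begin{lemma}\label{lem:lin}
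Fix $S$ and a feasible $J$. Suppose that $N'\preceq W\preceq I$ and $W-N'\preceq sD_S$ for some matrix $W$ and some $s>0$. Choose a basis $(f_j)$ with $f_j^\dag Wf_l=\delta_{jl}$ and $f_j^\dag(W-N')f_l=\beta_j\delta_{jl}$. Put $g_j=Bf_j$, and suppose that $g_j=0$ whenever $\beta_j=0$. Then, for any admissible pairs $(a_j,b_j)$,
\begin{equation}\label{eq:lin}
\tilde x(S)-v(S)\geq\tr C+\sum_{j:\,\beta_j>0}\frac1{n_j}\,g_j^\dag\big(M_j^{-1}-\Sigma^{-1}\big)g_j,\qquad
M_j=a_jN_T+\frac{b_jn_j}{\sqrt{\beta_j}}(sD_T)^{1/2}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\Gamma(z)=B^\dag(N_T+z\Lambda_T)^{-1}B$ and $R(z)=(N'+z\Lambda_S)^{-1}$. By the Schur complement formula and the operator convexity of the inverse,
\[
[(N+z\Lambda)^{-1}]_S=(R^{-1}+C-\Gamma)^{-1}\succeq R+R(\Gamma-C)R .
\]
We insert this in (\ref{eq:y}) and integrate by parts, using $\dot R=-R\Lambda_SR$. This gives
\begin{equation}\label{eq:parts}
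\tilde x(S)+\log|N'|\geq\tr R(0)\big(\Gamma(0)-C\big)+\int_0^\infty\tr R(z)\dot\Gamma(z)\,dz .
\end{equation}

Define $\Lambda'\succeq0$ by $f_j^\dag\Lambda'f_l=\ell_j\delta_{jl}$, where $\ell_j=(\beta_j/s)^{1/2}$. Then
\[
\Lambda'^2\preceq\Lambda'W^{-1}\Lambda'=(W-N')/s\preceq D_S .
\]
The square root is operator monotone \cite{Bhatia}, so $\Lambda'\preceq\Lambda_S$. Thus $R(z)\preceq\sum_jf_jf_j^\dag/(n_j+z\ell_j)$, with equality at $z=0$. Since $\dot\Gamma\preceq0$, we may substitute this bound in (\ref{eq:parts}). We integrate by parts again and rescale $z$ by $n_j/\ell_j$. The right side of (\ref{eq:parts}) is then seen to be at least
\[
\sum_{j:\,\beta_j>0}\frac1{n_j}\,g_j^\dag\Big[\int\Big(N_T+z\frac{n_j}{\ell_j}\Lambda_T\Big)^{-1}d\mu(z)-\Sigma^{-1}\Big]g_j .
\]
Diagonalizing $N_T$ and $\Lambda_T$ simultaneously by congruence shows that the integral is $\succeq M_j^{-1}$. Now apply (\ref{eq:jam}).
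\end{IEEEproof}

\subsection{Two Scalar Inequalities}

\begin{lemma}\label{lem:table}
Let $0<\beta<1$ and $n=1-\beta$.
\begin{enumerate}
\item[(i)] Some admissible pair satisfies
\[
R_1:=\frac{(2\beta a-1)(1-\beta a)}{2b^2n^2\beta}\geq1 .
\]
\item[(ii)] There are an admissible pair and numbers $\theta\in[\frac45,1]$, $u>0$, and $w\geq\frac{41}{40}\theta^2\beta n$ with the following property. If
\[
p=2u-\beta-n(1-\theta)^2,\qquad e=p-u^2a,\qquad
h=\frac p9-\max_{s\in\{1,\ldots,7\}}\Big(\frac9s-1\Big)\Big(\frac{ps}9+w-u^2a\Big)_+,
\]
then $e>0$, $h>0$, and $R_2:=4eh\beta/(u^4b^2n^2)\geq1$.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
\centering
\caption{Parameters for Lemma \ref{lem:table}. Each pair $(a,b)$ is the tangent (\ref{eq:tangent}) at $y$, rounded up. The last two columns are lower bounds valid at both endpoints.}
\label{tab}
\begin{tabular}{c|ccc|cc|cc}
\hline
interval for $\beta$&$y$&$a$&$b$&$\theta$&$u$&$R_1$&$R_2$\\\hline
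$[0.15,0.26]$&15&2.821&0.303&0.8&0.37&--&1.67\\
$[0.26,0.42]$&5&1.931&0.405&0.8&0.52&--&1.03\\
$[0.42,0.53]$&2.5&1.604&0.497&0.8&0.63&1.62&1.02\\
$[0.53,0.60]$&1.5&1.4353&0.5836&0.8&0.68&1.53&1.02\\
$[0.60,0.65]$&1&$4/3$&$2/3$&0.8&0.72&1.38&1.01\\
$[0.65,0.70]$&0.72&1.2672&0.7447&0.8&0.76&1.25&1.01\\
$[0.70,0.75]$&0.5&1.2076&0.8437&0.8&0.78&1.14&1.01\\
$[0.75,0.80]$&$1/3$&1.1556&0.9710&0.85&0.82&1.06&1.01\\
$[0.80,0.84]$&0.22&1.1147&1.1219&0.9&0.85&1.02&1.01\\
$[0.84,0.875]$&0.14&1.0813&1.3114&1&0.87&1.01&1.01\\
$[0.875,0.90]$&0.095&1.0599&1.4961&1&0.89&1.01&1.01\\
$[0.90,0.93]$&0.06&1.0413&1.7421&1&0.92&1.005&1.01\\
$[0.93,0.957]$&0.035&1.0263&2.068&1&0.945&1.06&1.03\\
$[0.957,0.985]$&0.012&1.0102&2.826&1&0.97&1.09&1.03\\\hline
\end{tabular}
\end{table}

\begin{IEEEproof}
On each interval of Table \ref{tab} we use the listed constants, together with
\[
w=\tfrac{41}{40}\theta^2\big(\beta n+(\beta-\bar\beta)^2\big),
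\]
where $\bar\beta$ is the midpoint of the interval. This $w$ is affine in $\beta$.

It suffices to check the endpoints. Indeed, (i) says that the concave function $3a-2a^2\beta-1/\beta$ is at least the convex function $2b^2n^2$. In (ii), $e$ is affine and $h$ is concave. If both are positive at the endpoints, then $2\sqrt{eh}$ is concave on the interval, while $u^2bn/\sqrt\beta$ is convex. Direct evaluation at the endpoints gives $e,h>0$ and the bounds in the table. Three ranges remain.

\textit{Part (i) for $\beta\leq0.42$.} The pair $(3/(4\beta),1/2)$ is admissible by the third row. The numerator of $R_1$ is $1/8$, and its denominator is at most $2/27$.

\textit{Part (ii) for $\beta\leq0.15$.} The pair $(4/(9\beta),0.303)$ is admissible by the first row. Take $\theta=1$, $u=3\beta$, and $w=\frac{41}{40}\beta$. Then $p=5\beta$, $e=\beta$, and $h\geq0.29\beta$. Thus $4eh\beta\geq1.16\beta^3$, while $u^4b^2n^2\leq7.44\beta^4<1.16\beta^3$.

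\textit{Both parts for $n\leq0.015$.} Use (\ref{eq:tail}) with $t=n/4$. Then $3n/4\leq1-\beta a\leq n$ and $b\leq(\log(4/n)-0.99)/0.99$. The resulting bound on $nb^2$ increases with $n$ in this range, so $nb^2<1/3$. The numerator of $R_1$ is at least $0.72n$, and its denominator is at most $2n/3$. For (ii), take $\theta=1$, $u=\beta$, and $w=\frac{41}{40}\beta n$. Then $p=\beta$, $e\geq3\beta n/4$, and $h=\beta/9$. Hence $4eh\beta\geq\beta^3n/3\geq u^4b^2n^2$.
\end{IEEEproof}

\subsection{Stability of the Grand Coalition}

\begin{theorem}\label{thm:nine}
If $K\leq9$, then for all channel gains and powers the payoff vector (\ref{eq:y}) lies in the core.
\end{theorem}

\begin{IEEEproof}
Fix $S\neq\emptyset,\cK$. The Cauchy--Schwarz inequality gives $Q_S\preceq|S|D_S$ and $A\preceq|T|D_T$. Also, $Q\succeq0$ implies that $Bf=0$ whenever $f^\dag Q_Sf=0$. In both cases below $W-N'\succeq Q_S$, so the hypothesis on $g_j$ in Lemma \ref{lem:lin} holds.

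\textit{Case 1: $T=\{k\}$.} Let $J=\delta:=Q_{kk}$, so that $\Sigma=1$. Since $Q\succeq0$, we have $C=B^\dag B\preceq\delta Q_S$. We may therefore take $W=I$ and $s=8(1+\delta)$. Then $\tr C=\sum_j|g_j|^2$, and (\ref{eq:lin}) becomes
\[
\tilde x(S)-v(S)\geq\sum\nolimits_j|g_j|^2\big(M_j^{-1}-\beta_j\big)/n_j .
\]
It suffices to show that $\beta_jM_j\leq1$. Drop the index, take the pair from Lemma \ref{lem:table}(i), and let $\alpha=\beta a$. That lemma forces $\alpha\in(\frac12,1)$ and gives
\[
\beta M=\alpha(1-\delta)+bn\sqrt{8\beta\delta(1+\delta)}\leq\alpha(1-\delta)+\sqrt{4(2\alpha-1)(1-\alpha)\delta(1+\delta)} .
\]
The right side is at most $1$, because
\[
(1-\alpha+\alpha\delta)^2-4(2\alpha-1)(1-\alpha)\delta(1+\delta)=\big(1-\alpha-(3\alpha-2)\delta\big)^2 .
\]

\textit{Case 2: $|T|\geq2$.} Let $s=9-|T|$, so that $|S|\leq s\leq7$. The jammers use a mixture of coherent and independent noise,
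\[
J=(1-s/9)A+(s/9)D_T .
\]
With $\Omega=sD_T$, we have
\begin{equation}\label{eq:Sig}
\Sigma=I-\tfrac s9A+\tfrac19\Omega,\qquad0\preceq A\preceq(9/s-1)\Omega .
\end{equation}
Take $W=I-C$, so that $W-N'=Q_S\preceq sD_S$. For each $\beta_j>0$, choose the parameters as in Lemma \ref{lem:table}(ii). All sums below run over these indices.

We first bound $\tr C$ from below. Let $U=\sum_jg_jg_j^\dag=BW^{-1}B^\dag$. Since $W+C=I$,
\[
\tr C=\tr C(W+C)^{-1}=\tr U(\Sigma+U)^{-1}=\sum\nolimits_jg_j^\dag(\Sigma+U)^{-1}g_j .
\]
For $Y\succ0$ and any vector $\xi$ we have $g^\dag Y^{-1}g\geq2\operatorname{Re}g^\dag\xi-\xi^\dag Y\xi$. Taking $\xi=\theta_j\Sigma^{-1}g_j$ and writing $c_{jl}=g_j^\dag\Sigma^{-1}g_l$, we obtain
\[
\tr C\geq\sum\nolimits_j(2\theta_j-\theta_j^2)c_{jj}-\sum\nolimits_{j,l}\theta_j^2|c_{jl}|^2 .
\]
Because $\theta_j,\theta_l\in[\frac45,1]$,
\[
\theta_j^2+\theta_l^2\leq\tfrac{41}{20}\theta_j\theta_l\leq\tfrac{41}{40}\big(\theta_j^2\beta_j/\beta_l+\theta_l^2\beta_l/\beta_j\big).
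\]
A Schur complement in $Q\succeq0$ gives $\sum_lg_lg_l^\dag/\beta_l\preceq A$. Since $|c_{jl}|=|c_{lj}|$, it follows that
\[
\sum\nolimits_{j,l}\theta_j^2|c_{jl}|^2\leq\tfrac{41}{40}\sum\nolimits_j\theta_j^2\beta_j\,g_j^\dag\Sigma^{-1}A\Sigma^{-1}g_j .
\]

We insert these bounds in (\ref{eq:lin}), together with $M_j^{-1}\succeq2u_j\Sigma^{-1}-u_j^2\Sigma^{-1}M_j\Sigma^{-1}$. The result is
\[
\tilde x(S)-v(S)\geq\sum\nolimits_j\frac1{n_j}\,g_j^\dag\Sigma^{-1}\big(p_j\Sigma-u_j^2M_j-w_jA\big)\Sigma^{-1}g_j .
\]
Drop the index. By (\ref{eq:Sig}) and $N_T=I-A$,
\begin{align*}
p\Sigma-u^2M-wA&=eI-\Big(\frac{ps}9+w-u^2a\Big)A+\frac p9\Omega-\frac{u^2bn}{\sqrt\beta}\Omega^{1/2}\\
&\succeq eI+h\Omega-\frac{u^2bn}{\sqrt\beta}\Omega^{1/2}.
\end{align*}
The last matrix is positive semi-definite because $e,h>0$ and $R_2\geq1$. Thus $\tilde x(S)\geq v(S)$.
\end{IEEEproof}

\begin{remark}
The channel in \cite[Example 20]{MSM} has three users, so its core is non-empty and the numerical evaluation reported there must be in error. The conclusion drawn from it, that the core can be empty, is correct by Example \ref{ex:eleven}.
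\end{remark}

\section{Concluding Remarks}\label{sec:end}

We have shown that the GC of the transmitter cooperation jamming game can be unstable only if there are at least ten users and some stream has an SNR above $\gamma_0$. Even then, the incentive to defect is small. The SNR threshold and the additive constant $\eps^*$ are exact, but two gaps remain. The smallest number of users that admits an empty core is either ten or eleven, and we have not determined which. We expect eleven, since a numerical evaluation of (\ref{eq:omega}) at $K=10$ misses instability by about $1\%$. Also, the best factor in Theorem \ref{thm:any}(c) is known only to lie between $1.0069$ and $1.02$.

\end{document}
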